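# The Classical Limit of Quantum Theory without Second Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Werner's formulation of the classical limit, observables converge in operator norm to functions on phase space. His theorems on commutators and time evolutions, and their later extensions, assume bounded second derivatives. We replace this assumption by sharp conditions. Let a possibly unbounded Hamiltonian function have a uniformly continuous gradient. Then the dynamics of all its quantizations converge on observables vanishing at infinity if and only if Hamilton's equations have unique solutions. They converge on all observables if and only if these equations are uniformly stable. The error is bounded by a classical stability modulus, uniformly over all states. For Schrödinger operators, forces with modulus of continuity $r|\log r|^a$ always give a convergent dynamics precisely when $a\le2$. For commutators we bound the error in terms of $\int_\hbar^1\omega_A(r)\,\omega_B(\hbar/r)\,dr/r$, where $\omega_A,\omega_B$ are the moduli of the two gradients, and show that this order is attained. Gradients with modulus $|\log r|^{-a}$ guarantee convergence to the Poisson bracket precisely when $a>1/2$.

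## 1. Introduction

Werner [We] defined the classical limit as a norm limit of $\hbar$-dependent observables, and stated three theorems about it. Products converge to products, scaled commutators to Poisson brackets, and quantum time evolutions to Hamiltonian flows. The last two theorems concern bounded, twice differentiable sequences. Poisson brackets and Hamilton's equations, however, contain only first derivatives. In this paper we determine how much more than one derivative is needed.

Section 2 states the results. Section 3 recalls the quantization maps and formulates the estimates on which the results rest. Examples are treated in Section 4, and the main proofs are given in Section 5. Section 6 lists what remains open.

### 1.1. Motivation and review of the literature

We ask for limit theorems with the following features.

(a) They hold in *operator norm*, that is, uniformly over all states.

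(b) They admit *unbounded* Hamiltonians, and operators which are not given by a fixed quantization rule.

(c) Their hypotheses are *necessary* as well as sufficient.

(d) They come with *error bounds*.

The closest earlier work falls into four groups.

(A) *Inductive limits.* Van Luijk, Stottmeister and Werner [LSW, Theorem 40] prove convergence of the dynamics for Schrödinger operators whose potential is $C^2$ with bounded second derivatives. Their proof also covers coherent state quantizations of Hamiltonian functions with this regularity.

(B) *Egorov's theorem and optimal transport.* For smooth Hamiltonians the norm estimates are classical [BR]. Golse and Paul [GP1, GP2] obtain rates for Lipschitz forces and restricted classes of initial states. Cotler and Hernández [CH] obtain the rate $\sqrt\hbar$ in Wasserstein distances. They cover all states when the Hamiltonian is smooth, and mixtures of coherent states when only second derivatives are controlled.

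(C) *Wigner measures.* For $C^1$ potentials, weak limits of Wigner functions solve Liouville's equation [LP]. Ambrosio's superposition principle [AC] then identifies these limits when trajectories are unique. For Schrödinger operators, the sufficiency half of Theorem 5(1) below is therefore accessible by known methods. That route gives no rate, no uniformity over phase space, and no converse. Rougher potentials are treated for almost all initial data in [AFFGP], and particular singularities in [AtP, FGL].

(D) *Commutator estimates.* Remainder bounds for Toeplitz operators with symbols of finite smoothness are given in [BMMP, CP]. For general operators there is an obstacle: Lipschitz functions need not be operator Lipschitz [AlP]. Frank [Fr, Theorem 5] recently showed that even $\|[f(Q),g(P)]\|$ is not bounded by a multiple of $\hbar\|\nabla f\|_\infty\|\nabla g\|_\infty$. Theorem 2 determines, for general operators, how much continuity of the gradients removes this obstacle.

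To our knowledge Theorem 2, the equivalences in Theorem 5, and Theorems 6 and 11 are new. Several ingredients of the proofs are borrowed. The decomposition into scales in Proposition 7 is modelled on Peller's Besov criterion (see [AlP]). The use of Schur's test in Proposition 8 follows [CP]. Value functions as barriers come from control theory and the theory of monotone schemes [BS]. Martingale transforms were used for lower bounds on operator Lipschitz constants in [CMPS].

## 2. Definitions and Main Results

Let $\Xi=\mathbb R^{2d}$ be phase space, with points $\xi=(x,p)$, and let $\mathcal H=L^2(\mathbb R^d)$. Phase space translations of functions and of operators are denoted by $\alpha_\xi$. We write $T=j_{\hbar0}$ for the coherent state quantization, whose definition is recalled in Section 3. It is positive, unital, and commutes with translations. Throughout, $0<\hbar\le1/4$, and $C$ denotes constants depending only on $d$.

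Let $\mathcal A_0$ be the space of bounded uniformly continuous functions on $\Xi$. A sequence $A_\hbar\in\mathcal B(\mathcal H)$ is **$j$-convergent** to $A_0\in\mathcal A_0$ if $\|A_\hbar-TA_0\|\to0$. This is equivalent to the definition in [We]. Werner's Product Theorem [We, Theorem 2] says that products of $j$-convergent sequences are $j$-convergent to the product of the limits.

A bounded operator $A$ is $C^1$ if $\xi\mapsto\alpha_\xi A$ is continuously differentiable in norm. Its gradient is defined by $\alpha_\xi A=A-\xi\cdot\nabla A+o(|\xi|)$. For tuples we put $\|X\|=\sup_{|e|=1}\|e\cdot X\|$. For functions and operators alike, with the factors in the order shown,
$$\{A,B\}=\partial_pA\cdot\partial_xB-\partial_xA\cdot\partial_pB .$$

**1 Definition.** A *modulus* is a nondecreasing concave function $\omega:[0,\infty)\to[0,\infty)$. It is a *modulus of continuity* if $\omega(0+)=0$. We say that $X$ *has modulus* $\omega$ if $\|\alpha_\xi X-X\|\le\omega(|\xi|)$ for all $\xi$. For a modulus of continuity $\omega$, the class $\mathcal C^{1,\omega}$ consists of the $j$-convergent sequences of $C^1$ operators whose gradients have modulus $c\,\omega$, with $c$ independent of $\hbar$.

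We shall often use $\omega(\lambda r)\le\max(1,\lambda)\,\omega(r)$. In $\mathcal C^{1,\omega}$ the difference quotients converge uniformly in $\hbar$, so $\nabla A_\hbar$ is $j$-convergent to $\nabla A_0$.

**2 Bracket Theorem.** *For moduli $\omega_A,\omega_B$ put*
$$I(\hbar)=\int_\hbar^1\omega_A(r)\,\omega_B(\hbar/r)\,\frac{dr}r .$$

*(1) If $A,B$ are $C^1$ operators whose gradients have moduli $\omega_A,\omega_B$, then*
$$\Big\|\frac i\hbar[A,B]-\{A,B\}\Big\|\le C\big(I(\hbar)+\|A\|\,\omega_B(\hbar)+\|B\|\,\omega_A(\hbar)\big).\tag{2.1}$$
*Hence, if $A_\hbar\in\mathcal C^{1,\omega_A}$, $B_\hbar\in\mathcal C^{1,\omega_B}$ and $I(\hbar)\to0$, then $\frac i\hbar[A_\hbar,B_\hbar]$ is $j$-convergent to $\{A_0,B_0\}$.*

*(2) Let $\omega_A,\omega_B$ be moduli of continuity such that $\omega_A(r)/\sqrt r$ and $\omega_B(r)/\sqrt r$ are nonincreasing. Then there are self-adjoint $A_\hbar\in\mathcal C^{1,\omega_A}$ and $B_\hbar\in\mathcal C^{1,\omega_B}$ with $\{A_0,B_0\}=0$ and*
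$$\Big\|\frac i\hbar[A_\hbar,B_\hbar]\Big\|\ge I(\hbar)\quad\text{for all small }\hbar .$$
*For such moduli the condition $I(\hbar)\to0$ is therefore also necessary.*

In particular, one continuous derivative does not suffice for the convergence of commutators. For the dynamics, nevertheless, no condition on the size of the modulus is needed.

**3 Definition.** A *classical Hamiltonian* is a real $C^1$ function $H_0$ whose vector field $F=(\partial_pH_0,-\partial_xH_0)$ is uniformly continuous. Neither $H_0$ nor $F$ need be bounded. We fix a modulus of continuity $\omega_0\not\equiv0$ for $F$. A *quantization* of $H_0$ is a sequence
$$H_\hbar=TH_0+Z_\hbar ,$$
where each $Z_\hbar$ is bounded, self-adjoint and $C^1$, and $\|\nabla Z_\hbar\|\to0$. Its time evolution is $\gamma^t_\hbar(A)=e^{itH_\hbar/\hbar}Ae^{-itH_\hbar/\hbar}$.

Self-adjointness is checked in Section 3. The Hamiltonians of Werner's Evolution Theorem are quantizations in this sense, and so are Schrödinger operators with uniformly continuous force (Section 4.2).

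Since $F$ grows at most linearly, Peano's theorem gives global solutions of
$$\dot y=F(y)\tag{2.2}$$
through every point. They need not be unique. We consider $t\ge0$; negative times are covered by changing the sign of the Hamiltonian.

**4 Definition.** A *path* is a map $z:[a,b]\to\Xi$ of bounded variation, with jumps allowed. Its *defect* $D(z)$ is the total variation of $s\mapsto z(s)-\int_a^sF(z(r))\,dr$. We set
$$\Sigma_t(\delta)=\sup|z(s)-y(s)| ,$$
where the supremum is over $s\in[0,t]$, solutions $y$, and paths $z$ on $[0,t]$ with $z(0)=y(0)$ and $D(z)\le\delta$. Equation (2.2) is *uniformly stable* if $\Sigma_t(0+)=0$ for every $t$.

Uniform stability implies uniqueness. When solutions are unique, we denote the solution map by $\phi^t$.

**5 Evolution Theorem.** *Let $H_0$ be a classical Hamiltonian.*

*(1) Equation (2.2) has a unique forward solution from every initial point if and only if $\gamma^t_\hbar(A_\hbar)$ is $j$-convergent for every quantization of $H_0$, every $t\ge0$, and every $j$-convergent $A_\hbar$ whose limit vanishes at infinity.*

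*(2) Equation (2.2) is uniformly stable if and only if the same holds for every $j$-convergent $A_\hbar$.*

*In either case, for the observables concerned,*
$$\lim_{\hbar\to0}\big\|\gamma^t_\hbar(A_\hbar)-T(A_0\circ\phi^t)\big\|=0 ,\tag{2.3}$$
*uniformly for $t$ in bounded intervals.*

The last result bounds the quantum error by the classical response to a small perturbation.

**6 Rate Theorem.** *Let (2.2) be uniformly stable, let $t>0$, and let $\Psi\ge\Sigma_t$ be a modulus. Let $\nabla Z_\hbar$ have modulus $\omega_Z$, and suppose that*
$$\varepsilon_\hbar=C\Big(\omega_0(\sqrt\hbar)+\|\nabla Z_\hbar\|+\int_0^{\sqrt\hbar}\omega_Z(r)\,\frac{dr}r\Big)\tag{2.4}$$
*is finite. Then, for every real bounded Lipschitz function $f$,*
$$\big\|\gamma^t_\hbar(Tf)-T(f\circ\phi^t)\big\|\le\|\nabla f\|\;\Psi(t\varepsilon_\hbar).$$

Thus, for every initial state, the Husimi distribution at time $t$ lies within Wasserstein-1 distance $\Psi(t\varepsilon_\hbar)$ of the classically transported one.

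## 3. The Basic Estimates

The Weyl operators are $W(x,p)=\exp\frac i\hbar(p\cdot Q-x\cdot P)$. Translations act by $\alpha_\xi A=W(\xi)AW(-\xi)$ and $\alpha_\xi f=f(\cdot-\xi)$. With $\sigma(x,p;x',p')=p\cdot x'-p'\cdot x$ we have
$$\alpha_\xi W(\eta)=e^{i\sigma(\xi,\eta)/\hbar}\,W(\eta).\tag{3.1}$$
Let $\chi$ be the ground state of $P^2+Q^2$, and put $\chi_\xi=W(\xi)\chi$, $\Gamma=|\chi\rangle\langle\chi|$ and $d\mu=d\xi/(2\pi\hbar)^d$. Then $|\langle\chi_\xi,\chi_\eta\rangle|=e^{-|\xi-\eta|^2/4\hbar}$. The maps $T=j_{\hbar0}$ and $S=j_{0\hbar}$ are
$$Tf=\int f(\xi)\,\alpha_\xi\Gamma\;d\mu(\xi),\qquad (SA)(\xi)=\langle\chi_\xi,A\chi_\xi\rangle .$$
Let $G_s$ be the average of $\alpha_\xi$ over the centred Gaussian with variance $s$ in each coordinate. Then $TS=G_\hbar$ and $ST=G_\hbar$ [We, Section 5]. In particular, $SA_\hbar\to A_0$ uniformly when $A_\hbar$ is $j$-convergent.

For polynomially bounded $f$, the operator $Tf$ maps Schwartz space into itself. Let $\mathcal N=T(1+\xi^2)$, a shifted oscillator Hamiltonian. Both $H_0$ and $\{\xi^2,H_0\}$ are $O(1+\xi^2)$. Hence $TH_0$ is $\mathcal N$-bounded, and $\frac i\hbar[\mathcal N,TH_0]$, which equals $T\{\xi^2,H_0\}$ by rotation covariance, is form bounded by $\mathcal N$. By Nelson's commutator theorem [RS, Theorem X.37], these two bounds make $TH_0$ essentially self-adjoint on Schwartz space. We always take its closure.

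Write $\mathcal R(A,B)=\frac i\hbar[A,B]-\{A,B\}$. Our main estimate pairs the behaviour of one factor on the scale $r$ with that of the other on the scale $\hbar/r$.

**7 Proposition.** *Let $B$ be a $C^1$ operator and $u$ a bounded Lipschitz function. Let $\nabla B$ have modulus $\omega$, and $\nabla u$ modulus $\tilde\omega$. Then*
$$\|\mathcal R(B,Tu)\|\le C\,\omega(\sqrt\hbar)\,\tilde\omega(\sqrt\hbar)+C\int_{\sqrt\hbar}^\infty\omega(\hbar/r)\,\min\Big\{\tilde\omega(r),\frac{\|u\|}r\Big\}\frac{dr}r .$$

When both factors are in the range of $T$, only the scale $\sqrt\hbar$ contributes.

**8 Proposition.** *For a classical Hamiltonian $H_0$ and a compactly supported Lipschitz function $u$,*
$$\Big\|\frac i\hbar[TH_0,Tu]-T(F\cdot\nabla u)\Big\|\le C\,\omega_0(\sqrt\hbar)\,\|\nabla u\| .$$

**9 Corollary.** *For a quantization $H_\hbar$ and $u$ as in Proposition 8, the operator $\mathcal E(u)=\frac i\hbar[H_\hbar,Tu]-T(F\cdot\nabla u)$ satisfies*
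$$\|\mathcal E(u)\|\le\varepsilon_\hbar\,\|\nabla u\|,\tag{3.2}$$
$$\|\mathcal E(u)\|\le C\big(\omega_0(\sqrt\hbar)+\|\nabla Z_\hbar\|\big)\,\|u\|_{C^2}.\tag{3.3}$$

Indeed, $\mathcal E(u)$ is the operator of Proposition 8 plus $\{Z_\hbar,Tu\}+\mathcal R(Z_\hbar,Tu)$. For (3.2), apply Proposition 7 with $\omega=\omega_Z$ and the constant modulus $\tilde\omega=2\|\nabla u\|$, noting that $\omega_Z(\sqrt\hbar)$ is at most the integral in (2.4). For (3.3), take $\omega=2\|\nabla Z_\hbar\|$ and $\tilde\omega(r)=C\|u\|_{C^2}\,r$.

Even without uniqueness, these estimates confine the quantum motion to the classical solutions.

**10 Proposition.** *For any quantization, any real bounded Lipschitz $f$ and any $\xi$, all limit points of $(S\gamma^t_\hbar Tf)(\xi)$ as $\hbar\to0$ lie between the infimum and the supremum of $f(y(t))$ over the solutions with $y(0)=\xi$.*

## 4. Examples and Miscellaneous Results

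**4.1. The threshold for brackets.** Let $\omega_A(r)=|\log r|^{-a}$ and $\omega_B(r)=|\log r|^{-b}$ for small $r$, continued by constants, with $a,b>0$. Putting $\lambda=\log(1/\hbar)$, we find
$$I(\hbar)\asymp\lambda^{-b}\int_1^\lambda s^{-a}ds+\lambda^{-a}\int_1^\lambda s^{-b}ds .$$
So commutators converge to Poisson brackets throughout these classes if and only if $a+b>1$.

If $\int_0^1\omega_B(r)\,dr/r<\infty$, splitting the integral at $\sqrt\hbar$ shows that $I(\hbar)\to0$ for every modulus of continuity $\omega_A$.

**4.2. Kinetic plus potential energy.** Let $H_0=E(p)+V(x)$ be a classical Hamiltonian. Then $TH_0$ is obtained from $E(P)+V(Q)$ by convolving $E$ and $V$ with a centred Gaussian of variance $\hbar/2$. The difference $Z_\hbar$ is bounded, $\|\nabla Z_\hbar\|\le C\omega_0(\sqrt\hbar)$, and we may take $\omega_Z=C\omega_0$. Thus $E(P)+V(Q)$ is a quantization, with
$$\varepsilon_\hbar\le C\int_0^{\sqrt\hbar}\omega_0(r)\,dr/r .$$

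For any $H_0$, a path and a solution as in Definition 4 satisfy
$$|z(s)-y(s)|\le\delta+\int_0^s\omega_0(|z-y|)\,dr .$$
Hence $\Sigma_t(\delta)\le\Psi_t(\delta)$, where $\partial_t\Psi_t=\omega_0(\Psi_t)$ and $\Psi_0=\delta$. The function $\Psi_t$ is concave, because $\partial_\delta\Psi_t=\exp\int_0^t\omega_0'(\Psi_s)\,ds$ is nonincreasing in $\delta$. Osgood's condition $\int_0^1dr/\omega_0(r)=\infty$ gives $\Psi_t(0+)=0$, and so uniform stability.

For $E(P)+V(Q)$ and $\|\nabla f\|\le1$, Theorem 6 gives the following error bounds, valid for all states.

- If $\omega_0(r)=Lr$, the error is at most $CLt\,e^{Lt}\sqrt\hbar$.
- If $\omega_0(r)=Lr\log(1/r)$ for $r\le1/e$, it is at most $\big(CLt\sqrt\hbar\,\log(1/\hbar)\big)^{\exp(-Lt)}$, as long as this is below $1/e$.

In the Lipschitz case of Theorem 6, neither $\sqrt\hbar$ nor the exponential rate can be improved. Take $d=1$, $H_0=xp$, $Z_\hbar=0$ and $f=\min(|x|,M)$. Then $L=1$ and $\gamma^t_\hbar(Q)=e^tQ$. The two operators in Theorem 6 are multiplications by continuous functions. Their values at $x=0$ differ by $(e^t-1)\sqrt{\hbar/\pi}$ in the limit $M\to\infty$.

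**4.3. The threshold for Schrödinger operators.** Newton's equation tolerates more than Osgood's condition, a gain familiar from kinetic theory [Ia].

**11 Theorem.** *Let $\omega\not\equiv0$ be a modulus of continuity. The evolution generated by $P^2/2+V(Q)$ preserves $j$-convergence for every $V$ whose gradient has modulus $\omega$ if and only if*
$$\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty .\tag{4.1}$$

**Proof.** Assume (4.1), and write $z-y=(x,p)$ in Definition 4. Put
$$Y(s)=\delta+\int_0^s\omega(|x|)\,dr,\qquad X(s)=\delta+\int_0^sY\,dr .$$
Then $|p|\le Y$, $|x|\le X$, and $(Y^2)'\le2\omega(X)X'$. So $Y^2\le\delta^2+2X\omega(X)$, and
$$\int_\delta^{X(t)}\big(\delta^2+2r\omega(r)\big)^{-1/2}dr\le t .$$
By (4.1), $X(t)$ and $Y(t)$ tend to zero with $\delta$, uniformly in the path. Theorem 5(2) applies.

Now let the integral be finite. It suffices to take $d=1$. Let $V(x)=-\int_0^{x_+}\omega(r)\,dr$, where $x_+=\max(x,0)$. The only solution starting at $(x_0,0)$ with $x_0<0$ is constant. For $x_0>0$ every solution moves to the right, and energy conservation gives
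$$\dot x^2=2\int_{x_0}^x\omega(r)\,dr\ge(x-x_0)\,\omega(x-x_0).$$
For fixed $t>0$ this forces $x(t)\ge x_*$, with $x_*>0$ independent of $x_0$. Let $f$ be Lipschitz, compactly supported, and equal to $\min(x_+,x_*)$ on a large ball. By Proposition 10, $(S\gamma^t_\hbar Tf)(x_0,0)$ tends to $0$ for small $x_0<0$ and to $x_*$ for small $x_0>0$. The limit is discontinuous, so $\gamma^t_\hbar Tf$ is not $j$-convergent. ∎

For $\omega(r)=r|\log r|^a$ near zero, (4.1) means $a\le2$.

**4.4. Generic Hamiltonians.** The following is Orlicz's category argument [Or]. Consider the bounded classical Hamiltonians, a Banach space in the $C^1$ norm. Those with a Lipschitz vector field $F'$ are dense. If $F'$ has Lipschitz constant $L$ and $\|F-F'\|\le\delta$, Gronwall's inequality gives $\Sigma_n(\delta)\le2(1+n)\delta e^{Ln}$ for $F$. So the condition $\Sigma_n(0+)<1/n$ holds on a dense open set for each $n$. Hence (2.3) holds for all observables on a residual set of Hamiltonians. Those with bounded second derivatives form a meagre set.

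**4.5. Trace norm limits.** Let $\tau=(2\pi\hbar)^d\,\mathrm{tr}$, so that $\tau(Tf)=\int f\,d\xi$. If solutions are unique, then for every quantization and every $f\in L^1(\Xi)$,
$$\tau\big(|\gamma^t_\hbar(Tf)-T(f\circ\phi^t)|\big)\to0 .$$

First let $f\ge0$ be continuous with compact support, and call the two positive operators $X$ and $Y$. Let $\Pi$ be the spectral projection of $P^2+Q^2$ for $[0,R^2]$, with $R$ large and fixed. Then $\tau(\Pi)$ is bounded in $\hbar$. By Chebyshev's inequality, $\tau((1-\Pi)Tg)\to0$ for $g=f$ and $g=f\circ\phi^t$. Let $\Pi'=\Pi\vee\gamma^t_\hbar(\Pi)$. By the Cauchy–Schwarz inequality, $X(1-\Pi')$ and $Y(1-\Pi')$ tend to zero in the trace norm of $\tau$. So
$$\tau(|X-Y|)\le2\tau(\Pi)\|X-Y\|+o(1)\to0 .$$
Comparing traces shows that $\phi^t$ preserves Lebesgue measure. The claim extends to $L^1$ by density.

**4.6. The gradient of $Z_\hbar$ must be small.** Take $H_0=0$ and $Z_\hbar=\hbar(W(\eta)+W(-\eta))$ with $\eta\ne0$. Then $\|Z_\hbar\|\to0$ and $\nabla Z_\hbar$ is bounded. However, $e^{-itZ_\hbar/\hbar}\chi=\sum_nc_n(t)\chi_{n\eta}$, where the $c_n(t)$ are the Fourier coefficients of $e^{-2it\cos\vartheta}$. This state converges to $\sum_n|c_n(t)|^2\delta_{n\eta}$, while the classical system stays at rest.

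## 5. Proofs

We denote by $\theta$ a fixed smooth cutoff with $0\le\theta\le1$, supported in the unit ball and equal to $1$ near the origin.

**Proof of Proposition 7.** Fix $s\ge0$ and put $\ell^2=\hbar+2s$. We first show that, for $v\in L^\infty(\Xi)$,
$$\|\mathcal R(B,TG_sv)\|\le C\,\|v\|\,\omega(\hbar/\ell)/\ell .\tag{5.1}$$

The density operator $G_s\Gamma$ has Weyl transform $\mathrm{tr}(G_s(\Gamma)W(\eta))=\exp(-\ell^2\eta^2/4\hbar^2)$. It is thus the oscillator Gibbs state whose Boltzmann factor $q$ satisfies $\ell^2=\hbar(1+q)/(1-q)$. Its square root $K$ is a multiple of the Gibbs state with factor $\sqrt q\ge q$. Therefore
$$K=\int k(\eta)W(\eta)\,d\mu(\eta),$$
where $d\nu=k^2d\mu$ is a centred Gaussian measure of mass $\mathrm{tr}K^2=1$ and of variance at most $\hbar^2/\ell^2$ in each coordinate.

Put $K_a=\alpha_aK$, so that $TG_sv=\int v(a)K_a^2\,d\mu(a)$. Put also $F_B=(\partial_pB,-\partial_xB)$. Expanding the definition of $\mathcal R$ gives
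$$\mathcal R(B,K_a^2)=\mathcal R(B,K_a)K_a+K_a\mathcal R(B,K_a)+[K_a,F_B]\cdot\nabla K_a .\tag{5.2}$$
Let $\mathcal L$ be the identity, or $\mathcal R(B,\cdot)$, or a component of $[\,\cdot\,,F_B]$ or of $\nabla$. By (3.1) and Plancherel's theorem for $\mathcal H$-valued functions,
$$\int\|\mathcal L(K_a)\psi\|^2d\mu(a)=\int\|\mathcal L(W(\eta))\psi\|^2d\nu(\eta).\tag{5.3}$$
The same identity holds with both operators replaced by their adjoints.

From (3.1) we also obtain
$$\mathcal R(B,W(\eta))=\frac i\hbar\,(B-\alpha_\eta B-\eta\cdot\nabla B)\,W(\eta),\qquad[W(\eta),F_B]=(\alpha_\eta F_B-F_B)\,W(\eta).$$
For the four choices of $\mathcal L$, the norm $\|\mathcal L(W(\eta))\|$ is thus at most
$$1,\qquad|\eta|\,\omega(|\eta|)/\hbar,\qquad\omega(|\eta|),\qquad|\eta|/\hbar .$$
The $L^2(\nu)$ norms of these functions are at most $1$, $C\omega(\hbar/\ell)/\ell$, $C\omega(\hbar/\ell)$ and $C/\ell$. Take a matrix element of (5.2), integrate against $v$, and apply the Cauchy–Schwarz inequality and (5.3) to each term. This proves (5.1).

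Since $\partial_sG_s=\frac12\Delta G_s$, we have
$$u=G_{2s_0}u-\int_0^{s_0}G_s(\Delta G_su)\,ds .$$
Differentiating the Gaussian kernel once or twice gives
$$\|\Delta G_{r^2}u\|\le Cr^{-1}\min\{\tilde\omega(r),\|u\|/r\}.$$
In particular, the $s$-integral converges in norm. By (5.1), the contribution of $G_{2s_0}u$ to $\mathcal R(B,Tu)$ vanishes as $s_0\to\infty$. Apply (5.1) under the integral, substitute $s=r^2$, and use $\ell\ge\max(r,\sqrt\hbar)$. The ranges $r\le\sqrt\hbar$ and $r\ge\sqrt\hbar$ give the two terms of the Proposition. ∎

**Proof of Proposition 8.** Call the operator $X(H_0,u)$. On Schwartz space it is defined for all Lipschitz $u$, and it is bilinear. It vanishes when $u$ is constant. By translation covariance it also vanishes when $H_0$ is affine.

To estimate $\langle\chi_\zeta,X\chi_{\zeta'}\rangle$ we may therefore assume that $u$, $H_0$ and $F$ vanish at $\zeta$. With $\rho=|\xi-\zeta|/\sqrt\hbar$, we then have
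$$|u(\xi)|\le\sqrt\hbar\,\|\nabla u\|\rho,\qquad|F(\xi)|\le\omega_0(\sqrt\hbar)(1+\rho),\qquad|H_0(\xi)|\le\sqrt\hbar\,\omega_0(\sqrt\hbar)\rho(1+\rho).$$
Insert the integrals defining $T$. Each term contains a chain of at most three Gaussian overlaps leading from $\zeta$ to $\zeta'$. Half of the exponent controls the integrations, and the other half gives
$$|\langle\chi_\zeta,X\chi_{\zeta'}\rangle|\le C\,\omega_0(\sqrt\hbar)\,\|\nabla u\|\;e^{-|\zeta-\zeta'|^2/24\hbar}.$$
The map $\psi\mapsto\langle\chi_\cdot,\psi\rangle$ is an isometry into $L^2(\mu)$. Schur's test in that space completes the proof. ∎

**Proof of the Bracket Theorem, part (1).** Write $A=A'+A''$ with $A'=TSA=G_\hbar A$, and likewise for $B$. Since the Gaussian is centred,
$$\|A''\|\le C\sqrt\hbar\,\omega_A(\sqrt\hbar),\qquad\|\nabla A''\|\le C\omega_A(\sqrt\hbar).$$
Moreover $\nabla A''$ has modulus $2\omega_A$. We have
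$$\mathcal R(A,B)=\mathcal R(A,B')+\mathcal R(A',B'')+\mathcal R(A'',B'').$$

The last term has norm at most $C\omega_A(\sqrt\hbar)\omega_B(\sqrt\hbar)$. Proposition 7 applies to the first term with $u=SB$. It applies to the second because $\mathcal R(X,Y)^*=-\mathcal R(Y^*,X^*)$.

The two resulting integrals over $[\sqrt\hbar,1]$ are together at most $CI(\hbar)$, by the substitution $r\to\hbar/r$ in one of them. Those over $[1,\infty)$ give the other two terms of (2.1). Finally, restricting the integral $I(\hbar)$ to $[\sqrt\hbar,2\sqrt\hbar]$ shows that $\omega_A(\sqrt\hbar)\omega_B(\sqrt\hbar)\le CI(\hbar)$. This proves (2.1). The convergence statement follows by applying the Product Theorem to $\{A_\hbar,B_\hbar\}$. ∎

**Proof of the Bracket Theorem, part (2).** We use only the first degree of freedom, so let $d=1$. For $k\ge1$ put
$$r_k=10^{-k},\qquad a_k=\omega_A(r_k),\qquad b_k=\omega_B(\hbar/r_k).$$
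The $a_k$ are nonincreasing and the $b_k$ nondecreasing. Let $N$ be the largest index with $r_N\ge\sqrt\hbar$.

*Step 1: a function of position.* Consider the Cantor set of all sums $\sum_km_kr_k$ with $m_k\in\{0,1\}$. Its gaps of generation $k$ have length $\frac89r_k$. Let $f'$ be a symmetric tent of height $(-1)^ka_k$ on each such gap, and zero elsewhere. By concavity of $\omega_A$, the function $f'$ has modulus $5\omega_A$. So $f(Q)\in\mathcal C^{1,\omega_A}$.

For $m\in\{0,1\}^N$ let $q_m=\sum_km_kr_k$. Suppose that $m$ and $m'$ first differ at place $k$. Between $q_m$ and $q_{m'}$ lie one gap of generation $k$ and a remainder of length at most $\frac29r_k$, on which $|f'|\le a_k$. Hence
$$\tfrac89r_k\le|q_m-q_{m'}|\le\tfrac{10}9r_k,\qquad(-1)^k\,\frac{f(q_m)-f(q_{m'})}{q_m-q_{m'}}\ge\frac{a_k}5 .\tag{5.4}$$

*Step 2: matrices.* On $(\mathbb C^2)^{\otimes N}$ let $\mathbf q$ be diagonal with entries $q_m$. With $X$ the flip matrix, put
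$$M_k=1^{\otimes(k-1)}\otimes X\otimes\big(\tfrac{1+X}2\big)^{\otimes(N-k)} .$$
The entry $(M_k)_{mm'}$ is $2^{k-N}$ if $m,m'$ first differ at place $k$, and zero otherwise. All row sums equal $1$.

Take a joint eigenvector of the $N$ flips, and let $l$ be the last place with eigenvalue $-1$, or $l=0$ if there is none. On this vector $M_k$ equals $0$, $-1$ or $1$, according as $k<l$, $k=l$ or $k>l$. Since the $b_k$ are monotone, it follows that
$$\Big\|\sum_{k\le n}(-1)^kb_kM_k\Big\|\le2b_n\qquad(n\le N).\tag{5.5}$$

Let $Y_k$ have entries $(M_k)_{mm'}/(q_m-q_{m'})$, with zero diagonal. It is real and antisymmetric, and $[\mathbf q,Y_k]=M_k$. By (5.4) and Schur's test, $\|Y_k\|\le2/r_k$ and $\|[\mathbf q,M_k]\|\le2r_k$.

*Step 3: the second observable.* The open intervals of length $r_N$ centred at the $q_m$ are disjoint. With $\vartheta(x)=\theta(4x/r_N)$, define for any matrix $Y$
$$Y\otimes\vartheta=\sum_{m,m'}Y_{mm'}\,\vartheta(Q-q_m)\,W(q_m-q_{m'},0).$$
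For $|x|<r_N/2$, this operator acts on the vector $(\psi(q_m+x))_m$ as $\vartheta(x)Y$. Its derivatives are
$$\partial_x(Y\otimes\vartheta)=Y\otimes\vartheta',\qquad\partial_p(Y\otimes\vartheta)=-\tfrac i\hbar[\mathbf q,Y]\otimes\vartheta .$$

Put $B^{(k)}=i\hbar(-1)^kb_k\,Y_k\otimes\vartheta$ and $B=\sum_{k\le N}B^{(k)}$. These operators are self-adjoint, and $\partial_pB^{(k)}=(-1)^kb_kM_k\otimes\vartheta$. Since $\hbar\le r_N^2$, we have $\|\partial_xB^{(k)}\|\le Cb_kr_N/r_k$. For the same reason, all second derivatives of $B^{(k)}$ are bounded by $Cb_k/\rho_k$, where $\rho_k=\hbar/r_k$. Together with (5.5), the bound on $\partial_xB^{(k)}$ gives
$$\Big\|\nabla\sum_{k\le n}B^{(k)}\Big\|\le Cb_n .$$

Split the sum defining $B$ according to whether $\rho_k\le|\xi|$. This yields
$$\|\alpha_\xi\nabla B-\nabla B\|\le C\omega_B(|\xi|)+C\sum_{\rho_k>|\xi|}\omega_B(\rho_k)\frac{|\xi|}{\rho_k}\le C\omega_B(|\xi|),$$
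because $\omega_B(\rho_k)\le\omega_B(|\xi|)\sqrt{\rho_k/|\xi|}$ in the sum. Also $\|B\|\le C\hbar b_N/r_N\to0$. So $B\in\mathcal C^{1,\omega_B}$, with limit $0$.

*Step 4: the commutator.* The operator $\frac i\hbar[f(Q),B]$ acts on $(\psi(q_m+x))_m$ by a matrix depending continuously on $x$. Its norm is at least that of the matrix at $x=0$, which is $-\sum_k(-1)^kb_k[f(\mathbf q),Y_k]$. Take the expectation in the normalized constant vector. By (5.4) all terms have the same sign, and so
$$\Big\|\frac i\hbar[f(Q),B]\Big\|\ge\frac15\sum_{k\le N}a_kb_k\ge c\int_{\sqrt\hbar}^1\omega_A(r)\,\omega_B(\hbar/r)\,\frac{dr}r ,$$
with an absolute constant $c>0$.

Construct $\tilde f$ and $\tilde B$ in the same way with the moduli exchanged, and shift them by $1$ in position. Set $A_\hbar=f(Q)+\tilde B$ and $B_\hbar=\tilde f(Q)+B$. Both limits depend only on $x$, so $\{A_0,B_0\}=0$. The commutator is the orthogonal direct sum of $[f(Q),B]$ and $[\tilde B,\tilde f(Q)]$. Its norm is at least $c\hbar I(\hbar)/2$. Multiplying $A_\hbar$ by $2/c$ completes the proof. ∎

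We turn to the dynamics. The function $f\circ\phi^t$ need not be Lipschitz, so Corollary 9 cannot be applied to it. We use one-sided bounds instead, which are preserved because $T$ and $\gamma^t_\hbar$ are positive.

**12 Lemma.** *Let $u_s(\xi)$ be real, bounded and locally Lipschitz on $[0,t]\times\Xi$, with $\partial_su+F\cdot\nabla u\le\kappa$ almost everywhere, where $\kappa\ge0$. Let $e$ be the supremum over $s$ of the right side of (3.2), or of (3.3), evaluated at $u_s$. Then*
$$\gamma^t_\hbar(Tu_t)\le Tu_0+t(\kappa+e).$$

**Proof.** For a unit vector $\psi$ let $\psi_s=e^{-isH_\hbar/\hbar}\psi$ and $h_s(\xi)=|\langle\chi_\xi,\psi_s\rangle|^2$. Then $h_s\,d\mu$ is a probability measure. Since $\|H_\hbar\chi_\xi\|$ is locally bounded in $\xi$, the derivative $\partial_sh_s$ exists and is locally bounded. With $\theta_n=\theta(\cdot/n)$, the function $s\mapsto\int\theta_nu_sh_s\,d\mu$ is therefore Lipschitz. Almost everywhere its derivative is
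$$\int\big(\theta_n(\partial_su+F\cdot\nabla u)+u_s\,F\cdot\nabla\theta_n\big)h_s\,d\mu+\langle\psi_s,\mathcal E(\theta_nu_s)\psi_s\rangle .$$
By the linear growth of $F$, the functions $F\cdot\nabla\theta_n$ are uniformly bounded, and they tend to zero pointwise. The last term is at most $e+O(1/n)$. Integrate over $s$ and let $n\to\infty$. ∎

We record two elementary facts about paths on a fixed bounded interval.

(i) Paths of bounded defect which meet a bounded set stay in a bounded set. This is Gronwall's inequality.

(ii) If $D(z_n)\to0$ and $z_n(0)$ is bounded, a subsequence of $z_n$ converges uniformly to a solution. This is the Arzelà–Ascoli theorem applied to $z_n(0)+\int_0^sF(z_n)\,dr$, which differs from $z_n$ by at most $D(z_n)$.

**13 Lemma.** *Let $f$ be real, bounded and Lipschitz, and let $\Lambda\ge\|\nabla f\|$ be positive. Put*
$$u_s(\xi)=\sup\big\{f(z(t))-\Lambda D(z)\;:\;z\text{ a path on }[s,t],\ z(s)=\xi\big\}.$$
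*Then $u_t=f$, $|u|\le\|f\|$ and $\|\nabla u_s\|\le\Lambda$. Moreover, $u$ satisfies the hypotheses of Lemma 12 with $\kappa=0$.*

**Proof.** The bound on $|u|$ holds because solutions exist and have defect zero. Changing the single value $z(s)$ from $\xi$ to $\xi'$ changes the defect by at most $|\xi-\xi'|$. This gives the Lipschitz bound in $\xi$.

The defect is additive over adjacent intervals. So, for $s<s'$,
$$u_s(\xi)=\sup\big\{u_{s'}(z(s'))-\Lambda D(z)\;:\;z\text{ a path on }[s,s'],\ z(s)=\xi\big\}.$$
Only paths with $D(z)\le2\|f\|/\Lambda$ matter. For $\xi$ in a bounded set, (i) gives a bound $|F|\le M$ along them. Thus $|z(s')-\xi|\le D(z)+M(s'-s)$, and
$$u_s(\xi)\le u_{s'}(\xi)+\Lambda M(s'-s).$$
On the other hand, a solution $y$ with $y(s)=\xi$ gives
$$u_s(\xi)\ge u_{s'}(y(s'))\ge u_{s'}(\xi)-\Lambda M(s'-s).$$
Hence $u$ is locally Lipschitz, and so differentiable almost everywhere. At such points the inequality $u_s(\xi)\ge u_{s'}(y(s'))$ yields $\partial_su+F\cdot\nabla u\le0$. ∎

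**Proof of the Rate Theorem.** Let $\|\nabla f\|\le1$ and $\delta_0=t\varepsilon_\hbar$. Let $\Lambda$ be the slope of a supporting line of $\Psi$ at $\delta_0$. Since $\Psi(\delta)\ge\Sigma_t(\delta)\ge\delta$ for all $\delta$, we have $\Lambda\ge1$. The function of Lemma 13 satisfies
$$u_0\le f\circ\phi^t+\sup_\delta\big(\Psi(\delta)-\Lambda\delta\big)=f\circ\phi^t+\Psi(\delta_0)-\Lambda\delta_0 .$$
Lemma 12 with (3.2) gives
$$\gamma^t_\hbar(Tf)\le Tu_0+\Lambda\delta_0\le T(f\circ\phi^t)+\Psi(\delta_0).$$
The same bound for $-f$ completes the proof. ∎

**Proof of Proposition 10, and of sufficiency in the Evolution Theorem.** Take $u$ from Lemma 13, and convolve it in $\xi$ with a smooth probability density supported in the ball of radius $\rho$. The result differs from $u$ by at most $\Lambda\rho$. It satisfies the hypotheses of Lemma 12 with $\kappa=\Lambda\omega_0(\rho)$. Its $C^2$ norm in $\xi$ is bounded in terms of $\|f\|$, $\Lambda$ and $\rho$. Use (3.3), and let first $\hbar\to0$ and then $\rho\to0$. For fixed $\Lambda$ this gives
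$$\gamma^t_\hbar(Tf)\le Tu_0+o(1)\qquad(\hbar\to0),\tag{5.6}$$
uniformly for bounded $t$.

Applying $S$, we find $\limsup_\hbar(S\gamma^t_\hbar Tf)(\xi)\le u_0(\xi)$. As $\Lambda\to\infty$, the defects of the paths relevant to $u_0(\xi)$ tend to zero. By (ii), $u_0(\xi)$ then tends to the supremum of $f(y(t))$ over solutions starting at $\xi$. Together with the same argument for $-f$, this proves Proposition 10.

If (2.2) is uniformly stable, then
$$u_0\le f\circ\phi^t+\|\nabla f\|\;\Sigma_t(2\|f\|/\Lambda).\tag{5.7}$$
Insert this in (5.6), let $\Lambda\to\infty$, and repeat for $-f$. This proves (2.3) for $A_\hbar=Tf$. Lipschitz functions are dense in $\mathcal A_0$, so (2.3) holds for all $j$-convergent sequences. A jump at time zero shows that $|\phi^t\xi-\phi^t\xi'|\le\Sigma_t(|\xi-\xi'|)$ for $t>0$. Thus $A_0\circ\phi^t\in\mathcal A_0$, and (2.3) is the asserted $j$-convergence.

If we assume only uniqueness, take $f$ with compact support and $\Lambda\ge2\|f\|$. By (i), both $u_0$ and $f\circ\phi^t$ vanish outside a bounded set which does not depend on $\Lambda$, or on $t$ in a bounded interval. By (ii) and uniqueness, $\phi^t$ is continuous, and the supremum defining $\Sigma_t(\delta)$ tends to zero with $\delta$ when initial points are restricted to this set. Use this restricted supremum in (5.7), and conclude by density as before. ∎

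**Proof of necessity in the Evolution Theorem.** Assume convergence for every quantization. We treat both parts together. In part (1), all sequences of initial points below are understood to be bounded.

*Step 1: orbits of nearby Hamiltonians stay together.* Call a sequence $H_n$, $n\ge1$, *approximating* if each $H_n$ has a Lipschitz gradient, $H_n-H_0$ is bounded, and $\|\nabla H_n-\nabla H_0\|\to0$. Mollifying $H_0$ with even kernels gives a smooth approximating sequence. Let $\phi_n^t$ denote the flows.

Fix $t$ and a function $f$ in the class under consideration. The sufficiency part applies to each $H_n$. We can therefore choose $\hbar_n\downarrow0$ such that the evolution generated by $TH_n$ satisfies
$$\|S\gamma^t_\hbar Tf-f\circ\phi^t_n\|\le1/n\qquad\text{at }\hbar=\hbar_n .$$
Setting $H_\hbar=TH_n$ for $\hbar_{n+1}<\hbar\le\hbar_n$ defines a quantization of $H_0$. By assumption, $f\circ\phi_n^t$ then converges uniformly to an element of $\mathcal A_0$. Interlacing two approximating sequences shows that the limit does not depend on the sequence.

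Let $\tilde\phi_n^t$ belong to a second approximating sequence, and let $\xi_n-\tilde\xi_n\to0$. Put $w_n(t)=\phi_n^t\xi_n-\tilde\phi_n^t\tilde\xi_n$. Since $|\dot w_n|\le\omega_0(|w_n|)+o(1)$, the $w_n$ are bounded and equicontinuous on bounded intervals. Take $f(\xi)=e^{ik\cdot\xi}$, cut off outside a large ball in part (1). We obtain $e^{ik\cdot w_n(t)}\to1$ for every $k$. Hence
$$\phi_n^t\xi_n-\tilde\phi_n^t\tilde\xi_n\to0,\quad\text{uniformly for bounded }t.\tag{5.8}$$

From now on fix a smooth approximating sequence $H_n$, with vector fields $F_n$. We show that any paths $z_n$ on $[0,t]$ with $D(z_n)\to0$ satisfy
$$\sup_{s\le t}|z_n(s)-\phi_n^s(z_n(0))|\to0 .\tag{5.9}$$
Applied to paths and to solutions with the same initial points, this gives uniform stability in part (2) and uniqueness in part (1).

Replace $z_n$ by $z_n(0)+\int_0^sF(z_n)\,dr$, continue it by solutions at both ends, and mollify on a sufficiently short time scale. This changes $z_n$ by $o(1)$, which is harmless by (5.8). We may thus assume that $z_n$ is smooth, with
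$$|\dot z_n-F(z_n)|\le\delta_n,\qquad\|F_n-F\|\le\delta_n,\qquad0<\delta_n\to0 .$$

*Step 2: fast arcs.* For $c>0$, let $e_n(c)$ be the supremum of $|z_n(b)-\phi_n^{b-a}(z_n(a))|$ over the intervals $[a,b]$ on which $|F(z_n)|\ge c$, and zero if there are none. We claim that $e_n(c)\to0$.

Choose $L$ with $\omega_0(r)\le c/8+Lr$ for all $r$. By (5.8), a bounded number of intervals can be concatenated. So we may assume $b-a\le1/(8L)$, and also $\delta_n\le c/8$. Write $z=z_n$ and $v=F(z(a))$. As long as $|\dot z|\le2|v|$, we have
$$|\dot z-v|\le c/4+2L|v|(b-a)\le|v|/2 .$$
By continuity this holds on all of $[a,b]$.

We make this arc an exact orbit of a nearby Hamiltonian. Define $g=(g_x,g_p)$ by $(g_p,-g_x)=\dot z-F_n(z)$. Extend $z$ and $g$ smoothly to $\mathbb R$, with $|\dot z-v|\le\frac34|v|$, $|g|\le3\delta_n$, and $g$ compactly supported. The equation $v\cdot z(s)=v\cdot\xi$ defines a smooth function $s(\xi)$ with $|\nabla s|\le4/|v|$. The map $w(\xi)=\xi-z(s(\xi))$ has derivative of norm at most $8$. Put
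$$U(\xi)=\int_0^{s(\xi)}g\cdot\dot z\;dr+\theta\big(w(\xi)/\rho\big)\;g(s(\xi))\cdot w(\xi).$$
This function is bounded together with all its derivatives. For small $\rho$ it satisfies $\|\nabla U\|\le C\delta_n$. On the curve we have $w=0$, and
$$\nabla U=(g\cdot\dot z)\nabla s+g-(g\cdot\dot z)\nabla s=g .$$
So $z$ is an orbit of $H_n+U$ on $[a,b]$. These Hamiltonians form an approximating sequence, and (5.8) proves the claim.

*Step 3: slow points.* If $F(\xi_n)\to0$, then $\sup_{s\le t}|\phi_n^s\xi_n-\xi_n|\to0$. Indeed, subtracting $\theta(\xi-\xi_n)\,\nabla H_n(\xi_n)\cdot(\xi-\xi_n)$ from $H_n$ gives an approximating sequence for which $\xi_n$ is a fixed point, and (5.8) applies.

*Step 4: conclusion.* By Step 2, we can choose $c_n\to0$ with $e_n(c_n)\to0$. Let $a_n$ be the first time at which $|F(z_n)|\le c_n$. Up to that time, or on all of $[0,t]$ if there is no such time, the error in (5.9) is at most $e_n(c_n)$.

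For $s\ge a_n$, let $b\le s$ be the last time with $|F(z_n(b))|\le c_n$. Then
$$|z_n(s)-\phi_n^{s-b}(z_n(b))|\le e_n(c_n).$$
By Step 3, $z_n(s)-z_n(b)\to0$ uniformly in $s$. Since $F$ is uniformly continuous, $F(z_n)$ and hence $\dot z_n$ tend to zero uniformly on $[a_n,t]$. So $z_n$ stays within $o(1)$ of $z_n(a_n)$ on this interval. By Step 3, the orbit $\phi_n^s(z_n(0))$ does the same. This proves (5.9). ∎

## 6. Further extensions

(1) *A single quantization.* The necessity in Theorem 5 uses all quantizations of $H_0$. A particular one might select a continuous flow from non-unique solutions. Theorem 11 gives the exact threshold for Schrödinger operators in terms of moduli, but we have no criterion for an individual potential.

(2) *Sharpness of the rates.* Theorem 2(2) assumes that $\omega(r)/\sqrt r$ is nonincreasing for both moduli. For Lipschitz gradients, (2.1) gives the error $\hbar\log(1/\hbar)$, and we have not decided whether this logarithm is needed. We have shown the order of the bound in Theorem 6 to be attained only for Lipschitz vector fields.

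(3) *Singularities and long times.* Definition 3 excludes Coulomb singularities and growth faster than quadratic. For Lipschitz vector fields, the bound of Section 4.2 tends to zero for $t\le\beta\log(1/\hbar)/L$ with $\beta<1/2$. Nothing is claimed for later times.

## References

[AC] L. Ambrosio and G. Crippa: "Continuity equations and ODE flows with non-smooth velocity", *Proc. Roy. Soc. Edinburgh A* **144** (2014) 1191–1244.

[AFFGP] L. Ambrosio, A. Figalli, G. Friesecke, J. Giannoulis, and T. Paul: "Semiclassical limit of quantum dynamics with rough potentials and well posedness of transport equations with measure initial data", arXiv:1006.5388.

[AlP] A. Aleksandrov and V. Peller: "Operator Lipschitz functions", arXiv:1611.01593; "Estimates of operator moduli of continuity", arXiv:1104.3553.

[AtP] A. Athanassoulis and T. Paul: "Strong and weak semiclassical limits for some rough Hamiltonians", arXiv:1011.1651.

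[BMMP] T. Barron, X. Ma, G. Marinescu, and M. Pinsonnault: "Semi-classical properties of Berezin–Toeplitz operators with $C^k$-symbol", *J. Math. Phys.* **55** (2014) 042108.

[BR] A. Bouzouina and D. Robert: "Uniform semiclassical estimates for the propagation of quantum observables", *Duke Math. J.* **111** (2002) 223–252.

[BS] G. Barles and P.E. Souganidis: "Convergence of approximation schemes for fully nonlinear second order equations", *Asymptotic Anal.* **4** (1991) 271–283.

[CH] J. Cotler and F. Hernández: "An Egorov theorem for Wasserstein distances", arXiv:2509.07185.

[CMPS] M. Caspers, S. Montgomery-Smith, D. Potapov, and F. Sukochev: "The best constants for operator Lipschitz functions on Schatten classes", *J. Funct. Anal.* **267** (2014) 3557–3579.

[CP] L. Charles and L. Polterovich: "Sharp correspondence principle and quantum measurements", arXiv:1510.02450.

[FGL] C. Fermanian-Kammerer, P. Gérard, and C. Lasser: "Wigner measure propagation and conical singularity for general initial data", arXiv:1203.5047.

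[Fr] R.L. Frank: "Cwikel and Kato–Seiler–Simon estimates for commutators", arXiv:2611.24583.

[GP1] F. Golse and T. Paul: "The Schrödinger equation in the mean-field and semiclassical regime", *Arch. Ration. Mech. Anal.* **223** (2017) 57–94.

[GP2] F. Golse and T. Paul: "Semiclassical evolution with low regularity", arXiv:2011.14884.

[Ia] M. Iacobelli: "A new perspective on Wasserstein distances for kinetic problems", *Arch. Ration. Mech. Anal.* **244** (2022) 27–50.

[LP] P.-L. Lions and T. Paul: "Sur les mesures de Wigner", *Rev. Mat. Iberoam.* **9** (1993) 553–618.

[LSW] L. van Luijk, A. Stottmeister, and R.F. Werner: "Convergence of dynamics on inductive systems of Banach spaces", arXiv:2306.16063.

[Or] W. Orlicz: "Zur Theorie der Differentialgleichung $y'=f(x,y)$", *Bull. Acad. Polon. Sci. A* (1932) 221–228.

[RS] M. Reed and B. Simon: *Methods of Modern Mathematical Physics II*, Academic Press, New York 1975.

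[We] R.F. Werner: "The classical limit of quantum theory", arXiv:quant-ph/9504016.
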